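\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,eucal}
\usepackage[vmargin=3.2cm,hmargin=3.2cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem*{LocTheorem}{Localisation Theorem}
\newtheorem*{ProdTheorem}{Product Theorem}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\conf}{\mathrm{Conf}}
\newcommand{\Exit}{\mathrm{Exit}}
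\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tp}{\operatorname{top}}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{Diagrams of configurations and the localisation of $\Theta_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent We show that the whole of Joyal's category $\Theta_n$ localises onto an
exit-path $\infty$-category of finite subsets of $\RR^n$, in which points may
divide, vanish, or arrive from infinity, and that this remains true after any base
change. To do so we extend the theorem of Ayala and Hepworth on configuration
spaces from finite sets to diagrams of finite sets. For $n\geqslant 2$, the finite
posets over which this extension holds are exactly the forests. The same method
proves Cepek's conjecture on products, for arbitrary topological manifolds with
boundary.
\end{abstract}

\maketitle

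\section{Introduction}

Joyal's categories $\Theta_n$ supply the basic shapes for several theories of
$(\infty,n)$-categories \cite{Joyal,RezkCartesian}. Berger described $\Theta_n$ as
an iterated wreath product of copies of $\Delta$, with an assembly functor
$\gamma_n\colon\Theta_n\to\Gamma$ to Segal's category of finite sets \cite{Berger}.
Ayala and Hepworth then proved that the fibre of $\gamma_n$ over a finite set $A$
has the homotopy type of the space of injections $A\to\RR^n$ \cite{AH}. They
predicted that these equivalences would fit together, identifying a localisation of
$\Theta_n$ with the exit-path category of some non-compact form of the Ran space
of $\RR^n$.

The best result in this direction that we know of is due to Cepek \cite{Cepek}. She
showed that the subcategory of \emph{active} morphisms in $\Theta_n$ localises onto
the exit-path $\infty$-category of the unital Ran space of $\RR^n$, where points may
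divide or vanish. This subcategory omits morphisms that are essential to higher
category theory, such as the source and target maps of the $n$-globe, or the
inclusion of one $n$-cell in a pasting diagram that has several. In this paper we
account for all the morphisms. The missing ones correspond to points arriving from
infinity.

Our main result needs a little notation. We regard a morphism $A\to B$ in $\Gamma$
as a function $B\to A\sqcup\{\infty\}$, sending each element to its \emph{ancestor}.
The morphism is \emph{active} if no element has ancestor $\infty$. Let $I$ be a
finite poset and $A\colon I\to\Gamma$ a diagram. For $j\leqslant i$ and $a\in A_i$
we write $a|j\in A_j\sqcup\{\infty\}$ for the ancestor of $a$. A point
$t=\sum t_iv_i$ of the geometric realisation $|I|$ is supported on a chain, whose
greatest element we call $\tp(t)$. We say that $I$ is a \emph{forest} if each of the
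subsets $I_{\leqslant i}$ is a chain.

\begin{definition*}
Given a functor $\gamma\colon\calC\to\Gamma$, let $\calC(A)$ be the category of
lifts of $A$ to $\calC$. An object is a functor $c\colon I\to\calC$ with an
isomorphism $\gamma\circ c\cong A$, and a morphism is a natural transformation
compatible with these isomorphisms.
\end{definition*}

\begin{definition*}
Let $Z$ be a closed subspace of a Hausdorff space $X$. Let $\conf_A(X,Z)$ be the
space, in the compact-open topology, of families of maps
\[x_a\colon |I_{\leqslant i}|\longrightarrow X\qquad (i\in I,\ a\in A_i)\]
that satisfy the following conditions at each $t\in|I|$, where $j=\tp(t)$.
\begin{enumerate}
\item[(C1)] The function $a\mapsto x_a(t)$ is an injection $A_j\to X\setminus Z$.
\item[(C2)] If $i\geqslant j$ and $a\in A_i$, then $x_a(t)=x_{a|j}(t)$ when
$a|j\neq\infty$, and $x_a(t)\in Z$ when $a|j=\infty$.
\end{enumerate}
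\end{definition*}

Write $S^n=\RR^n\cup\{\infty\}$. When $I$ is a point, $\conf_A(S^n,\infty)$ is the
usual space $\conf_A(\RR^n)$ of injections $A\to\RR^n$. When $I=[1]$ it is a space
of paths from configurations of $A_0$ to configurations of $A_1$, in which each
point of $A_1$ emerges from its ancestor at the first instant. For example, the
morphism $\emptyset\to\{a\}$ gives the space of paths that leave $\infty$ at once
and do not return, which has the homotopy type of $S^{n-1}$.

\begin{MainTheorem}
Let $n\geqslant 1$ and let $I$ be a finite poset.
\begin{enumerate}
\item If $I$ is a forest, then for every $A\colon I\to\Gamma$ there is a natural
weak homotopy equivalence
\[B(\Theta_n(A))\simeq\conf_A(S^n,\infty).\]
\item If $I$ is not a forest and $n\geqslant 2$, then there is a diagram
$A\colon I\to\Gamma$ for which these two spaces have different homology.
\end{enumerate}
\end{MainTheorem}

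Here a \emph{natural} equivalence is a zigzag of weak equivalences that commutes
with isomorphisms of diagrams, and with restriction along order-preserving maps of
forests. The theorem of Ayala and Hepworth is the case in which $I$ is a point.

The case of the chains $I=[p]$ determines the localisation of $\Theta_n$. Let
$\Gamma_p$ be the groupoid of diagrams $[p]\to\Gamma$, and define a simplicial space
by
\[\Exit(X,Z)_p=\hocolim_{A\in\Gamma_p}\ \conf_A(X,Z).\]
By a \emph{manifold} we mean a second countable Hausdorff topological manifold with
possibly empty boundary, and we abbreviate $\Exit(M,\partial M)$ to $\Exit(M)$. We
will see that $\Exit(M)$ and $\Exit(S^n,\infty)$ are complete Segal spaces
\cite{RezkCSS}, and so are $\infty$-categories. If $\partial M$ is empty then only
active diagrams contribute, and $\conf_A(M,\emptyset)$ is the space of fibrewise
embeddings in $M\times\Delta^p$ of the reversed cylinder of $A$, in the sense of
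\cite{AFR}. Thus in that case $\Exit(M)$ is Cepek's exit-path $\infty$-category of
the unital Ran space of $M$.

Call a functor of $\infty$-categories $\calC\to\calE$ a \emph{universal
localisation} if, for every functor $\calK\to\calE$, the projection
$\calK\times_\calE\calC\to\calK$ is the localisation at the morphisms that it
inverts.

\begin{LocTheorem}
There is a universal localisation
\[\Theta_n\longrightarrow\Exit(S^n,\infty)\]
over $\Gamma$. It inverts exactly those morphisms that $\gamma_n$ inverts.
\end{LocTheorem}

This establishes the prediction of \cite{AH} for the whole of $\Theta_n$, with
$\Exit(S^n,\infty)$ as the target that was left unspecified there. Base change to
the active morphisms recovers Cepek's theorem. Our argument applies to other
products besides the cube, and gives the following.

\begin{ProdTheorem}
For any two manifolds $M$ and $N$ there is a universal localisation
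\[\Exit(M)\wr\Exit(N)\longrightarrow\Exit(M\times N)\]
over $\Gamma$. It inverts exactly those morphisms that become invertible in
$\Gamma$.
\end{ProdTheorem}

The existence of such a localisation is conjectured in the introduction to
\cite{Cepek}, first for $\RR\times\RR^{n-1}$ and then for products of connected
parallelisable manifolds. The theorem proves both conjectures, and shows that the
manifolds need not be connected, parallelisable or smooth, and may have boundary.
Its closest relative is the theorem of Boavida de Brito and Weiss \cite{BWProduct},
which recovers the configuration category \cite{BWEmb} of a product of manifolds
without boundary by means of a different construction, the box product. Both
results are analogues of Dunn additivity, for which see
\cite[Section~5.1.2]{HA} and, for manifolds with corners, \cite{CS}.

We now outline the proof of the Main Theorem. In \cite{BWProduct} the passage from
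objects to morphisms rests on the fact that the morphisms being inverted induce
equivalences between localised slice categories. This is false for $\Theta_n$ once
non-active morphisms are allowed (Example~\ref{Slices:Example}). We therefore work
with whole diagrams at once. The tool for doing so is a \emph{basis} for a pair
$(X,Z)$, which is a poset indexing a sufficient supply of cone-like open sets. The
important feature is that these sets are not required to be neighbourhoods of all
of $Z$. Because of this, a wreath product of bases is a basis for the product.

\begin{TheoremA}
If $\calP$ is a basis for $(X,Z)$, then for diagrams $A$ indexed by forests there is
a natural weak homotopy equivalence $B(\calP(A))\simeq\conf_A(X,Z)$.
\end{TheoremA}

\begin{TheoremB}
There is a basis $\calP_n$ for $([0,1]^n,\partial[0,1]^n)$, and a functor
$\calP_n\to\Theta_n$ over $\Gamma$, such that $B(\calP_n(A))\to B(\Theta_n(A))$ is a
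homotopy equivalence for every diagram $A$ indexed by a forest.
\end{TheoremB}

Several ingredients come from earlier work. Localisations of posets of discs are
studied in \cite[Section~5.5.2]{HA}, \cite[Section~2.4]{AFT} and \cite{KSW}, and the
relation between $\Delta$ and open subsets of the interval underlies \cite{Sinha}.
Covering a configuration space by means of a wreath product is the method of
Lurie's proof of Dunn additivity. Like Cepek, we recognise localisations using a
theorem of Mazel-Gee \cite{MG}. The first part of the Main Theorem does not depend
on the results of \cite{AH} or \cite{Cepek}.

Section~\ref{Bases:Section} introduces bases and their wreath products, and
section~\ref{Homotopy:Section} proves Theorem~A. In section~\ref{Theta:Section} we
prove Theorem~B and the first part of the Main Theorem, and in
section~\ref{Shapes:Section} we prove the second part.
Section~\ref{Localisation:Section} deduces the Localisation Theorem and the Product
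Theorem.

\section{Bases of conical sets}\label{Bases:Section}

In this section we define bases, construct one for every manifold, and show that
they are closed under wreath products. A \emph{pair} $(X,Z)$ always consists of a
Hausdorff space and a closed subspace.

\subsection{Conical sets}

\begin{definition}\label{Conical:Definition}
A \emph{conical set} in $(X,Z)$ is an open set $U\subset X$ with a partition into
open \emph{pieces}
\[U=U_\infty\sqcup\bigsqcup_{a\in\gamma(U)}U_a,\]
where $\gamma(U)$ is finite and the $U_a$ for $a\in\gamma(U)$ are nonempty and
disjoint from $Z$. We require that there exist a homotopy $h_\lambda\colon U\to U$,
$0\leqslant\lambda\leqslant 1$, which maps each piece into itself and has the
following properties.
\begin{enumerate}
\item $h_1$ is the identity.
\item If $\lambda>0$ then $h_\lambda$ is injective and $h_\lambda^{-1}(Z)=U\cap Z$.
\item $h_0(U_\infty)\subset Z$, and $h_0(U_a)$ is a point for each $a\in\gamma(U)$.
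\end{enumerate}
\end{definition}

The piece $U_\infty$ need not contain $Z$, and may be empty. We write
$U\leqslant U'$ if $U'_\infty\subset U_\infty$ and every other piece of $U'$ lies in
a piece of $U$. Recording which piece of $U$ contains each $U'_a$ gives a morphism
$\gamma(U)\to\gamma(U')$, so that $\gamma$ is a functor from the poset of conical
sets to $\Gamma$. We say that $U$ is \emph{centred} at a finite set $K\subset U$ if
$K\cap U_\infty\subset Z$ and every other piece contains exactly one point of $K$.

\begin{definition}\label{Basis:Definition}
A \emph{basis} for $(X,Z)$ is a poset $\calP$ with an order-preserving map
$c\mapsto U(c)$ to the conical sets, subject to the following condition.
\begin{quotation}
Let $K\subset X$ be finite, and let $c^1,\ldots,c^k$ be elements of $\calP$, with
$k\geqslant 0$, such that each $U(c^l)$ contains $K$. Then there is $c\in\calP$
such that $U(c)$ is centred at $K$ and $c\geqslant c^l$ for all $l$.
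\end{quotation}
We regard $\calP$ as a category over $\Gamma$ by setting $\gamma(c)=\gamma(U(c))$.
\end{definition}

For any $e\in\calP$, the subposet $\calP_{\geqslant e}$ is a basis for
$(U(e),U(e)\cap Z)$. One sees this by adding $e$ to the list $c^1,\ldots,c^k$.

\subsection{Manifolds}
Let $M$ be a manifold of dimension $m$. A \emph{collar} is the image of an open
embedding $\partial M\times[0,1)\to M$ with $(z,0)\mapsto z$. Collars exist by
\cite{Brown}. Given one such embedding, every neighbourhood of $\partial M$ contains
a collar of the form $\{(z,s)\mid s<\varepsilon(z)\}$ with
$\varepsilon\colon\partial M\to(0,1]$ continuous, since $\partial M$ is paracompact.

Let $\calB(M)$ be the poset of those $U$ for which $U_\infty$ is a collar and every
other piece is homeomorphic to $\RR^m$. These sets are conical in $(M,\partial M)$,
with $h_\lambda$ given by multiplication by $\lambda$ on $\RR^m$ and on $[0,1)$.

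\begin{lemma}\label{Manifold:Lemma}
The poset $\calB(M)$ is a basis for $(M,\partial M)$. If $\partial M$ is nonempty,
then taking images also makes it a basis for $(M/\partial M,\infty)$.
\end{lemma}
\begin{proof}
Suppose that $U^1,\ldots,U^k$ contain $K$. About the points of
$K\setminus\partial M$ choose coordinate balls whose closures are disjoint from each
other and from $\partial M$, and so small that each lies in a single piece of every
$U^l$. Then choose a collar that misses these balls and lies in every $U^l_\infty$.
The result is the required element of $\calB(M)$. For the second claim, each
$U_\infty$ contains $\partial M$, so the pieces have disjoint open images and the
homotopy descends to the quotient. The basis condition for $K$ follows from the one
for $K\setminus\{\infty\}\subset M$.
\end{proof}

\subsection{Wreath products}\label{Wreath:Subsection}
We recall Berger's construction \cite{Berger}. Let $\calC$ be a category over
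$\Gamma$ and let $\calD$ be a category. An object $(c;d)$ of $\calC\wr\calD$ consists
of $c\in\calC$ and a family $(d_b)_{b\in\gamma(c)}$ of objects of $\calD$. A morphism
$(c;d)\to(c';d')$ consists of a morphism $c\to c'$, and a morphism $d_b\to d'_{b'}$
whenever $b\in\gamma(c)$ is the ancestor of $b'\in\gamma(c')$. If $\calD$ also lies
over $\Gamma$ then so does $\calC\wr\calD$, with
\[\gamma(c;d)=\bigsqcup_{b\in\gamma(c)}\gamma(d_b).\]
An element of $\gamma(d'_{b'})$ has ancestor $\infty$ if $b'$ does, and otherwise
its ancestor is given by $d_b\to d'_{b'}$. A wreath product of posets is a poset.

\begin{lemma}\label{WreathBasis:Lemma}
If $\calP$ is a basis for $(X,Z)$ and $\calQ$ is a basis for $(Y,Z')$, then
$\calP\wr\calQ$, with the above functor to $\Gamma$, is a basis for
$(X\times Y,\ Z\times Y\cup X\times Z')$.
\end{lemma}
\begin{proof}
Define $U(c;d)$ to have the pieces $U(c)_b\times U(d_b)_a$, for $b\in\gamma(c)$ and
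$a\in\gamma(d_b)$, together with
\[U(c;d)_\infty=\bigl(U(c)_\infty\times Y\bigr)\ \sqcup
\bigsqcup_{b\in\gamma(c)}U(c)_b\times U(d_b)_\infty.\]
Let $h$ and $h^b$ be homotopies for $U(c)$ and $U(d_b)$. The homotopy given by
$h_\lambda\times\mathrm{id}$ on $U(c)_\infty\times Y$, and by
$h_\lambda\times h^b_\lambda$ on $U(c)_b\times U(d_b)$, shows that $U(c;d)$ is
conical. This assignment preserves the order and induces the stated functor to
$\Gamma$.

Now suppose that a finite set $K$ lies in $U(c^l;d^l)$ for $l=1,\ldots,k$. Its
projection $K'\subset X$ lies in each $U(c^l)$, so there is an upper bound $c$ for
the $c^l$ with $U(c)$ centred at $K'$. For $b\in\gamma(c)$ let $p_b$ be the point of
$K'$ in $U(c)_b$, and let $K_b=\{y\mid(p_b,y)\in K\}$. Whenever $b$ has an ancestor
$b^l\neq\infty$ in $\gamma(c^l)$, we have $K_b\subset U(d^l_{b^l})$. Choose an upper
bound $d_b$ for these elements $d^l_{b^l}$ with $U(d_b)$ centred at $K_b$. Then
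$(c;d)\geqslant(c^l;d^l)$ for all $l$, and $U(c;d)$ is centred at $K$.
\end{proof}

\section{The homotopy type of $\calP(A)$}\label{Homotopy:Section}

This section proves Theorem~A. Fix a basis $\calP$ for $(X,Z)$, a forest $I$, and a
diagram $A\colon I\to\Gamma$. For an object $c$ of $\calP(A)$ we use the given
isomorphisms to identify $\gamma(c_i)$ with $A_i$.

\begin{definition}
For $c\in\calP(A)$, let $D(c)\subset\conf_A(X,Z)$ consist of those $x$ such that
\[x_a\bigl(\,|[j,i]|\,\bigr)\subset U(c_j)_{a|j}
\qquad\text{for all $j\leqslant i$ and $a\in A_i$.}\]
Here $[j,i]=\{k\in I\mid j\leqslant k\leqslant i\}$.
\end{definition}

A morphism $c\to c'$ gives an inclusion $D(c')\subset D(c)$, so $D$ is a functor on
$\calP(A)^\op$.

\begin{proposition}\label{Cover:Proposition}
Each $D(c)$ is contractible, and the inclusions induce a weak equivalence
\[\hocolim_{\calP(A)^\op}D\longrightarrow\conf_A(X,Z).\]
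\end{proposition}

We will argue by induction on the size of $I$. The next three lemmas provide the
inductive step, and in them we assume that $I$ has a least element $r$. Let
$I'=I\setminus\{r\}$, and let $A'$ be the restriction of $A$ to $I'$. For
$e\in\calP(A_r)$ define
\begin{align*}
O(e)&=\{x\in\conf_A(X,Z)\mid x_a(v_r)\in U(e)_{a|r}\text{ for all }a\},\\
E(e)&=\{x\in\conf_A(X,Z)\mid \operatorname{im}(x_a)\subset U(e)_{a|r}
\text{ for all }a\},\\
E'(e)&=\{x\in\conf_{A'}(X,Z)\mid \operatorname{im}(x_a)\subset U(e)_{a|r}
\text{ for all }a\}.
\end{align*}
In the first two lines $a$ ranges over all the sets $A_i$, and in the third over
those with $i\in I'$. All three spaces are contravariant in $e$.

\begin{lemma}\label{VanKampen:Lemma}
The map $\hocolim_{\calP(A_r)^\op}O\to\conf_A(X,Z)$ is a weak equivalence.
\end{lemma}
\begin{proof}
We use Lurie's Seifert--van Kampen theorem \cite[Theorem~A.3.1]{HA}. It says that a
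space is the homotopy colimit of a diagram of open subsets provided that, for each
point, the full subcategory of indices whose subset contains that point is weakly
contractible.

The sets $O(e)$ are open. Fix $x$, and let $K$ be the finite set of all the points
$x_a(v_r)$. By (C1) and (C2), $K\setminus Z$ consists of the distinct points
$x_a(v_r)$ with $a\in A_r$. So $x\in O(e)$ if and only if $U(e)$ is centred at $K$
and the piece labelled by $a\in A_r$ is the one containing $x_a(v_r)$. By
Definition~\ref{Basis:Definition}, any finite collection of such $e$, including the
empty one, has an upper bound of the same kind. The resulting morphisms respect the
labels, because all pieces labelled $a$ contain $x_a(v_r)$. The subcategory in
question is therefore a directed preorder, and is weakly contractible.
\end{proof}

\begin{lemma}\label{Shrink:Lemma}
The inclusion $E(e)\subset O(e)$ is a weak equivalence.
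\end{lemma}
\begin{proof}
For $0<\mu\leqslant 1$ the map $\phi_\mu(t)=(1-\mu)v_r+\mu t$ preserves $\tp(t)$.
Precomposition with $\phi_\mu$ therefore acts on $\conf_A(X,Z)$, and it preserves
both $O(e)$ and $E(e)$. The map $\phi_1$ is the identity, and any compact subset of
$O(e)$ is carried into $E(e)$ once $\mu$ is small enough. Hence every map
$(D^k,S^{k-1})\to(O(e),E(e))$ is homotopic, as a map of pairs, to a map into $E(e)$.
\end{proof}

\begin{lemma}\label{Cone:Lemma}
The restriction map $\rho\colon E(e)\to E'(e)$ has a section $s$, and $s\rho$ is
homotopic to the identity by a homotopy over $E'(e)$.
\end{lemma}
\begin{proof}
Let $h$ be a homotopy for $U(e)$ as in Definition~\ref{Conical:Definition}. For
$i\neq r$, let $\kappa\colon|I_{\leqslant i}|\to|I'_{\leqslant i}|$ be the affine
retraction of simplices that sends $v_r$ to the least vertex of $I'_{\leqslant i}$.
Since $I$ is a forest, these retractions are compatible for $r<j\leqslant i$. For
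$a\in A_i$ and $0\leqslant\tau\leqslant 1$ set
\begin{align*}
s(y)_a(t)&=h_{1-t_r}\bigl(y_a(\kappa t)\bigr),\\
F_\tau(x)_a(t)&=h_{1-\tau t_r}\bigl(x_a(t)\bigr),\\
G_\tau(x)_a(t)&=h_{1-t_r}\bigl(x_a((1-\tau)t+\tau\kappa t)\bigr).
\end{align*}
For $a\in A_r$ we keep the second formula, and define both $s(y)_a$ and
$G_\tau(x)_a$ to be the point $h_0(U(e)_a)$.

We check (C1) and (C2) for these families. At $t\neq v_r$, each formula evaluates
the given family at a single point with the same top as $t$, and then applies a
single map $h_\lambda$ with $\lambda>0$. Both conditions survive, since $h_\lambda$
is injective and preserves $Z$ and its complement. At $t=v_r$, the first and third
formulas give the point $h_0(U(e)_{a|r})$ if $a|r\neq\infty$, and a point of $Z$
otherwise. The second formula applies $h_{1-\tau}$, which preserves the pieces and
maps $U(e)\cap Z$ into $Z$. So the conditions hold at $v_r$ as well. All three
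families lie in $E(e)$ because $h$ preserves the pieces.

On $|I'|$ we have $t_r=0$ and $\kappa t=t$, so $\rho s=\mathrm{id}$ and
$\rho F_\tau=\rho G_\tau=\rho$. Finally $F_0=\mathrm{id}$, $F_1=G_0$ and $G_1=s\rho$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Cover:Proposition}]
We treat all pairs and all bases simultaneously. The claim is trivial if $I$ is
empty. If $I$ is disconnected then $\calP(A)$, $D$ and $\conf_A(X,Z)$ all split as
products, and the claim follows by induction. A connected forest has a least element
$r$, so we may now use the notation above.

Evaluation at $r$ is a Grothendieck fibration $\calP(A)\to\calP(A_r)$: the cartesian
lift of $e\to c_r$ is obtained by replacing $c_r$ with $e$. Let $\calP(A)_e$ be the
fibre over $e$. Restriction $c\mapsto c'$ identifies it with the union of those
components of $\calP_{\geqslant e}(A')$ on which $U(c'_i)_a\subset U(e)_{a|r}$ for
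all $a$. Similarly, since the domains of the $x_a$ are connected, $E'(e)$ is open
and closed in $\conf_{A'}(U(e),U(e)\cap Z)$.

Let $c'\in\calP_{\geqslant e}(A')$. Each $I'_{\leqslant i}$ is an interval $[j,i]$,
so the space $D(c')$ is the same whether it is formed in $X$ or in $U(e)$. It lies
in $E'(e)$ if $c'$ comes from $\calP(A)_e$, and is disjoint from $E'(e)$ otherwise.
Applying the inductive hypothesis to the basis $\calP_{\geqslant e}$, we find that
each $D(c')$ is contractible and that
\begin{equation}\label{Fibre:Equation}
\hocolim_{c\in\calP(A)_e^\op}D(c')\longrightarrow E'(e)
\end{equation}
is a weak equivalence.

For $c\in\calP(A)_e$ we have $D(c)=\rho^{-1}(D(c'))$. By Lemma~\ref{Cone:Lemma}, both
$D(c)\to D(c')$ and $E(e)\to E'(e)$ are homotopy equivalences. Hence $D(c)$ is
contractible, and $\hocolim_{\calP(A)_e^\op}D\to E(e)$ is a weak equivalence.
Homotopy left Kan extension along the opfibration $\calP(A)^\op\to\calP(A_r)^\op$ is
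computed on the fibres, so the first of the maps
\[\hocolim_{\calP(A)^\op}D\longrightarrow\hocolim_{\calP(A_r)^\op}E
\longrightarrow\hocolim_{\calP(A_r)^\op}O\longrightarrow\conf_A(X,Z)\]
is a weak equivalence. So are the other two, by Lemmas~\ref{Shrink:Lemma}
and~\ref{VanKampen:Lemma}.
\end{proof}

\begin{proof}[Proof of Theorem~A]
The proposition gives weak equivalences
\[B(\calP(A))\cong B(\calP(A)^\op)\longleftarrow\hocolim D
\longrightarrow\conf_A(X,Z).\]
They commute with isomorphisms of diagrams. An order-preserving map $f\colon J\to I$
induces a map $\conf_A(X,Z)\to\conf_{Af}(X,Z)$ by precomposition with $|f|$. This
carries $D(c)$ into $D(cf)$, because $f$ carries $[j,i]$ into $[f(j),f(i)]$. So the
zigzag is natural.
\end{proof}

We record two consequences. The first is \eqref{Fibre:Equation} in the case $I=[1]$.

\begin{corollary}\label{Links:Corollary}
Let $A$ be a morphism $A_0\to A_1$ in $\Gamma$, and let $A_1^a$ be the set of
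elements with ancestor $a$. The fibre of $\calP(A)\to\calP(A_0)$ over $e$ satisfies
\[B(\calP(A)_e)\simeq\prod_{a\in A_0\sqcup\{\infty\}}
\conf_{A_1^a}(U(e)_a\setminus Z),\]
naturally in $e\in\calP(A_0)$.
\end{corollary}

\begin{corollary}\label{Quotient:Corollary}
If $M$ is a manifold with nonempty boundary and $A$ is indexed by a forest, then
$\conf_A(M,\partial M)\to\conf_A(M/\partial M,\infty)$ is a weak equivalence.
\end{corollary}
\begin{proof}
Both pairs have the basis $\calB(M)$, and the map carries each $D(c)$ into the
corresponding subspace of the target. Apply Proposition~\ref{Cover:Proposition} to
both.
\end{proof}

\section{The category $\Theta_n(A)$}\label{Theta:Section}

We now relate bases to $\Theta_n$ and prove Theorem~B. The category $\Delta$ lies
over $\Gamma$ with $\gamma[k]=\{1,\ldots,k\}$. Along $g\colon[k]\to[l]$, the ancestor
of $j$ is the $i$ for which $g(i-1)<j\leqslant g(i)$, or is $\infty$ if there is no
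such $i$. Following Berger, we take $\Theta_1=\Delta$ and
$\Theta_n=\Delta\wr\Theta_{n-1}$, with $\gamma_n$ the functor to $\Gamma$ described
in section~\ref{Wreath:Subsection}.

\subsection{Acyclic functors}
The lemmas of this subsection will be used again for the Product Theorem, so we
state them for $\infty$-categories. Fibres and pullbacks are meant in the
homotopy-invariant sense. For any functor $\calC\to\calE$ and any diagram
$e\colon I\to\calE$, we write $\calC(e)$ for the fibre of
$\Fun(I,\calC)\to\Fun(I,\calE)$ over $e$.

\begin{definition}
A functor $F\colon\calC\to\calD$ is \emph{acyclic} if $F$, and the functors
$c/\calC\to Fc/\calD$ for all $c\in\calC$, have weakly contractible fibres.
\end{definition}

These are Grothendieck's proper functors with weakly contractible fibres; see
\cite[Section~4.4]{Cisinski}. We prove the few properties that we need. It is
immediate that a base change of an acyclic functor is acyclic. If $F$ is acyclic
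then so is each $c/\calC\to Fc/\calD$, since the undercategories of $c/\calC$ are
undercategories of $\calC$.

\begin{lemma}\label{Acyclic:Lemma}
Let $F\colon\calC\to\calD$ be acyclic, let $\calD\to\calE$ be any functor, and let
$e\colon I\to\calE$ be a diagram indexed by a forest. Then
$B(\calC(e))\to B(\calD(e))$ is an equivalence.
\end{lemma}
\begin{proof}
We first show that $F^\op$ is cofinal, that is, that restriction along it preserves
colimits. Fix $d\in\calD$ and consider the inclusion
$\calC(d)\to\calC\times_\calD(\calD/d)$. Its comma category under an object
$(c,\,f\colon Fc\to d)$ is the fibre of $c/\calC\to Fc/\calD$ over $f$, which is
weakly contractible. By Quillen's Theorem~A \cite[Theorem~4.1.3.1]{HTT} the
inclusion is a weak homotopy equivalence, so $\calC\times_\calD(\calD/d)$ is weakly
contractible. The same theorem now shows that $F^\op$ is cofinal.

We prove the lemma by induction on the size of $I$. As before we may assume that $I$
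has a least element $r$, so that $e$ amounts to a diagram
$e'\colon I\setminus\{r\}\to e_r/\calE$. Evaluation $\calC(e)\to\calC(e_r)$ is a
cartesian fibration whose fibre over $c$ is $(c/\calC)(e')$, and likewise for
$\calD$. The classifying space of a cartesian fibration is the colimit of the
classifying spaces of its fibres. So our map is the composite
\[\hocolim_{c\in\calC(e_r)^\op}B\bigl((c/\calC)(e')\bigr)\to
\hocolim_{c\in\calC(e_r)^\op}B\bigl((Fc/\calD)(e')\bigr)\to
\hocolim_{d\in\calD(e_r)^\op}B\bigl((d/\calD)(e')\bigr).\]
The first map is an equivalence by the inductive hypothesis, applied to the functors
$c/\calC\to Fc/\calD$. The second is an equivalence by the first paragraph, since
$\calC(e_r)\to\calD(e_r)$ is a base change of $F$.
\end{proof}

Wreath products extend to $\infty$-categories as follows. Let $\Gamma_\bullet$ be
the category of pairs $(A,a)$ with $a\in A$, in which a morphism $(A,a)\to(B,b)$ is
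a morphism of $\Gamma$ making $a$ the ancestor of $b$. Then $\Gamma\wr\calD$ is
characterised by the property that lifts of a functor $\calK\to\Gamma$ to
$\Gamma\wr\calD$ are functors $\calK\times_\Gamma\Gamma_\bullet\to\calD$. It is the
opposite of Lurie's $(\calD^\op)^\amalg$ \cite[Section~2.4.3]{HA}. We set
$\calC\wr\calD=\calC\times_\Gamma(\Gamma\wr\calD)$. When $\calD$ lies over $\Gamma$,
so does $\calC\wr\calD$, by way of $\Gamma\wr\Gamma\to\Gamma$.

\begin{lemma}\label{WreathAcyclic:Lemma}
A composite of acyclic functors is acyclic. If $\calC\to\calC'$ and
$\calD\to\calD'$ are acyclic functors over $\Gamma$, then so is
$\calC\wr\calD\to\calC'\wr\calD'$.
\end{lemma}
\begin{proof}
Let $F$ and $G$ be composable acyclic functors. By Lemma~\ref{Acyclic:Lemma} with
$I$ a point, each fibre of $GF$ is weakly homotopy equivalent to a fibre of $G$. The
same applies to the induced functors on undercategories, so $GF$ is acyclic.

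Next we show that $\Gamma\wr\calD\to\Gamma\wr\calD'$ is acyclic. Its fibres are
finite products of fibres of $\calD\to\calD'$. Fix an object $(A;d)$ of
$\Gamma\wr\calD$ and a morphism $A\to B$ of $\Gamma$. The lifts of this morphism
with source $(A;d)$ form a product indexed by $b\in B$, whose factor is $d_a/\calD$
if $b$ has ancestor $a\neq\infty$, and is $\calD$ otherwise. So the fibres of the
functor on undercategories are finite products of fibres of $\calD\to\calD'$ and of
the functors it induces on undercategories. They are therefore weakly contractible.

Finally, $\calC\wr\calD\to\calC'\wr\calD$ is a base change of $\calC\to\calC'$, and
$\calC'\wr\calD\to\calC'\wr\calD'$ is a base change of
$\Gamma\wr\calD\to\Gamma\wr\calD'$.
\end{proof}

\subsection{Proof of Theorem~B}
Let $\calP_1=\calB([0,1])$. An element $U$ consists of two end intervals, which make
up $U_\infty$, and some number $k$ of inner intervals. Its complement has $k+1$
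components, which we identify in order with the elements of $[k]$. Inclusion of
complements defines a functor $\delta\colon\calP_1\to\Delta$. Numbering the inner
intervals from left to right makes $\delta$ a functor over $\Gamma$.

\begin{lemma}\label{Interval:Lemma}
The functor $\delta$ is acyclic.
\end{lemma}
\begin{proof}
The fibre over $[k]$ is the union of those components of $\calP_1(\{1,\ldots,k\})$
on which the labels increase from left to right. Under
Proposition~\ref{Cover:Proposition} it corresponds to the space of increasing
$k$-tuples in $(0,1)$, which is contractible.

Now fix $U$ with $\delta(U)=[k]$, and a morphism $g\colon[k]\to[l]$. For
$1\leqslant j\leqslant l$ let $J_j$ be the left end of $U$ if $j\leqslant g(0)$, its
$i$-th inner interval if $g(i-1)<j\leqslant g(i)$, and its right end if $j>g(k)$.
Then $U\leqslant U'$ lies over $g$ exactly when $U'$ has $l$ inner intervals, of
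which the $j$-th lies in $J_j$. Under Corollary~\ref{Links:Corollary}, the poset of
such $U'$ corresponds to the space of tuples $0<x_1<\cdots<x_l<1$ with $x_j\in J_j$.
This space is nonempty and convex.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Set $\calP_n=\calP_1\wr\calP_{n-1}$. This is a basis for
$([0,1]^n,\partial[0,1]^n)$ by Lemma~\ref{WreathBasis:Lemma}. The iterated wreath
product of $\delta$ is a functor $\calP_n\to\Theta_n$ over $\Gamma$, and it is
acyclic by Lemmas~\ref{WreathAcyclic:Lemma} and~\ref{Interval:Lemma}. Now apply
Lemma~\ref{Acyclic:Lemma}.
\end{proof}

\begin{proof}[Proof of part (1) of the Main Theorem]
Theorem~B, Theorem~A and Corollary~\ref{Quotient:Corollary} give natural weak
equivalences
\[B(\Theta_n(A))\simeq B(\calP_n(A))\simeq\conf_A([0,1]^n,\partial[0,1]^n)
\simeq\conf_A(S^n,\infty).\qedhere\]
\end{proof}

\begin{example}\label{Slices:Example}
Let $n=2$ and let $A$ be the morphism $\emptyset\to\{a\}$, so that
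$B(\Theta_2(A))\simeq S^1$. Suppose that $e\in\calP_2(\emptyset)$ lies over
$S\in\Theta_2(\emptyset)$. By Lemma~\ref{Acyclic:Lemma} and
Corollary~\ref{Links:Corollary}, the category of lifts of $A$ with source $S$ has the
homotopy type of $U(e)_\infty\cap(0,1)^2$. For $S=[0]$ this space consists of two
strips, along the left and right sides of the square. For $S=[1]([0])$ there are two
more components, at the top and bottom. So the morphism $[1]([0])\to[0]$, although
it is inverted by $\gamma_2$, does not induce an equivalence between these
categories of lifts, and neither of them has the homotopy type of the circle.
\end{example}

\section{Shapes other than forests}\label{Shapes:Section}

Here we prove the second part of the Main Theorem. Let $n\geqslant 2$, and let $I$
be a finite poset containing incomparable elements $j$ and $k$ with an upper bound
$m$. Define $A_i$ to be the set of blocks in the following partition of $\{1,2,3\}$:
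\[A_i=\begin{cases}
\{1\},\{2\},\{3\}&\text{if $i\geqslant j$ and $i\geqslant k$,}\\
\{1,3\},\{2\}&\text{if exactly one of these inequalities holds,}\\
\{1,2,3\}&\text{if neither holds.}
\end{cases}\]
The ancestor of a block is the block containing it. This defines a diagram
$A\colon I\to\Gamma$ of active morphisms.

\begin{lemma}\label{Finite:Lemma}
The space $B(\Theta_n(A))$ has the homotopy type of a finite complex.
\end{lemma}
\begin{proof}
We apply the retraction of \cite[Section~6]{AH} to diagrams. The objects of
$\Theta_n$ are the planar level trees of height at most $n$, and $\gamma_n(S)$ is the
set of vertices of $S$ at level $n$. A tree is \emph{healthy} if it has no leaves at
levels $1,\ldots,n-1$. The theorem of \cite[Section~5]{AH} shows that if $T$ is
healthy, then an active morphism $\gamma_n(S)\to\gamma_n(T)$ has at most one lift
$S\to T$. It also shows that the existence of a lift depends on $S$ only through the
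order of its level-$n$ vertices and the levels at which their paths to the root
meet.

These data are unchanged when $S$ is replaced by the healthy subtree $S^h$ spanned
by the root and the level-$n$ vertices. So there is a unique morphism $S\to S^h$ over
the identity, and any morphism $S\to S'$ with active image in $\Gamma$ induces a
unique compatible morphism $S^h\to S'^h$. We obtain a functor from $\Theta_n(A)$ to
its full subcategory of diagrams of healthy trees. It is the identity on that
subcategory, and receives a natural transformation from the identity of
$\Theta_n(A)$. Hence the two categories have homotopy equivalent classifying spaces.
The subcategory has finitely many objects, and at most one morphism from any object
to another, so it is equivalent to a finite poset.
\end{proof}

\begin{lemma}\label{Loops:Lemma}
The free loop space $LS^{n-1}$ is a retract of $\conf_A(S^n,\infty)$.
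\end{lemma}
\begin{proof}
Identify $LS^{n-1}$ with the space of pairs of paths
$\alpha,\beta\colon[-1,1]\to S^{n-1}$ that agree at both ends. For $t\in|I|$, let
$u$ be the sum of those $t_i$ for which $i\geqslant j$ or $i\geqslant k$. Let $u_j$
be the sum of those for which $i\geqslant j$ but $i\not\geqslant k$, and define $u_k$
symmetrically. Since $t$ is supported on a chain, $u_ju_k=0$. Where $u>0$ put
$s=(u_k-u_j)/u$. Then $A_{\tp(t)}$ has one block if $u=0$, two blocks if $u>0$ and
$|s|=1$, and three blocks otherwise.

Given $(\alpha,\beta)$, define continuous maps $|I|\to\RR^n$ by
\[y_1=u\,\alpha(s),\qquad y_2=0,\qquad y_3=u\,(2-s^2)\,\beta(s),\]
all three being zero where $u=0$. Then $y_p(t)=y_q(t)$ exactly when $p$ and $q$ lie
in the same block of $A_{\tp(t)}$. For a block $a\in A_i$ let $x_a$ be the
restriction of $y_p$ to $|I_{\leqslant i}|$, for any $p\in a$. This defines a map
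$LS^{n-1}\to\conf_A(S^n,\infty)$.

Conversely, given $x$, consider the three maps $x_1,x_2,x_3$ indexed by $A_m$. They
take values in $\RR^n$ because $A$ is active. Restrict them to the two edges joining
$v_j$ to $v_m$ to $v_k$, an arc which is parametrised by $s\in[-1,1]$. On this arc
$x_2$ never agrees with $x_1$ or $x_3$, and $x_1=x_3$ at both ends. The directions of
$x_1-x_2$ and $x_3-x_2$ therefore define a point of $LS^{n-1}$. This construction is
left inverse to the previous one.
\end{proof}

\begin{proof}[Proof of part (2) of the Main Theorem]
The total homology of $LS^{n-1}$ is not finitely generated. Indeed, for $n=2$ this
space has infinitely many components, and for $n\geqslant 3$ it has nonzero homology
in infinitely many degrees (see for instance \cite{CJY}). By
Lemma~\ref{Loops:Lemma} the homology of $\conf_A(S^n,\infty)$ is not finitely
generated either, whereas that of $B(\Theta_n(A))$ is, by Lemma~\ref{Finite:Lemma}.
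\end{proof}

\section{The localisation of $\Theta_n$}\label{Localisation:Section}

It remains to prove the Localisation Theorem and the Product Theorem. We begin by
showing that their targets are $\infty$-categories.

\subsection{The Segal condition}

\begin{lemma}\label{Transport:Lemma}
Let $M$ be a manifold and $A\colon[1]\to\Gamma$ a diagram. The transport functors of
the Grothendieck fibration $\calB(M)(A)\to\calB(M)(A_0)$ are weak homotopy
equivalences.
\end{lemma}
\begin{proof}
By Corollary~\ref{Links:Corollary} it is enough to prove the following. If
$V_1\subset V_0$ are both collars, or are both open sets homeomorphic to $\RR^m$,
then $V_1\setminus\partial M\to V_0\setminus\partial M$ induces weak equivalences on
all configuration spaces.

Choose $V_2\subset V_1$ which, in the coordinates of $V_0$, is a round ball or a
collar $\{s<\varepsilon(z)\}$. Choose $V_3\subset V_2$ of the same form in the
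coordinates of $V_1$. By rescaling, the inclusions $V_2\to V_0$ and $V_3\to V_1$ are
homotopic to homeomorphisms, through injections that preserve $\partial M$ and its
complement. So they induce homotopy equivalences on configuration spaces. The claim
follows from the two-out-of-six property, applied to
$V_3\subset V_2\subset V_1\subset V_0$.
\end{proof}

Quillen's Theorem~B \cite{Quillen} now shows that the fibres of this fibration are
its homotopy fibres on passing to classifying spaces. The same holds for any
pullback of the fibration.

\begin{proposition}\label{Segal:Proposition}
For every manifold $M$, the simplicial space $\Exit(M)$ is a complete Segal space.
A morphism in it is invertible if and only if its image in $\Gamma$ is invertible.
\end{proposition}
\begin{proof}
The simplicial space $[p]\mapsto B\Gamma_p$ is the complete Segal space of $\Gamma$,
so the Segal condition may be checked on the fibres over it. Write
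$\calB=\calB(M)$. By Theorem~A, we must show for $p\geqslant 2$ and
$A\colon[p]\to\Gamma$ that the pullback
\[\calB(A)=\calB(A|_{[0,p-1]})\times_{\calB(A_{p-1})}\calB(A|_{[p-1,p]})\]
gives a homotopy pullback of classifying spaces. This follows from the description
of the homotopy fibres just given.

An invertible morphism of $\Exit(M)$ lies over an isomorphism in $\Gamma$. If
$A\colon[1]\to\Gamma$ is an isomorphism, then $\conf_A(M,\partial M)$ is the space
of all paths in $\conf_{A_0}(M,\partial M)$. So the degeneracy map is an equivalence
from $\Exit(M)_0$ to the space of morphisms lying over isomorphisms. This proves both
completeness and the last claim.
\end{proof}

By Corollary~\ref{Quotient:Corollary} we have
$\Exit([0,1]^n)\simeq\Exit(S^n,\infty)$, so the proposition holds for
$\Exit(S^n,\infty)$ too.

\subsection{Proofs of the two theorems}
Let $\calC$ be an $\infty$-category and $W$ a subcategory containing the
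equivalences. Write $\Fun([p],\calC)^W$ for the $\infty$-category of all diagrams
$[p]\to\calC$ and those natural transformations whose components lie in $W$. The
\emph{Rezk nerve} is the simplicial space
\[N(\calC,W)_p=B\bigl(\Fun([p],\calC)^W\bigr).\]
Mazel-Gee's theorem \cite[Theorem~3.8]{MG} states that the complete Segal space
generated by $N(\calC,W)$ is the localisation $\calC[W^{-1}]$, naturally in the pair
$(\calC,W)$.

\begin{lemma}\label{Rezk:Lemma}
Let $\calC$ be an $\infty$-category over $\Gamma$, and let $W$ consist of the
morphisms that become invertible in $\Gamma$. Suppose that there is a natural
equivalence $B(\calC(A))\simeq\conf_A(M,\partial M)$ for diagrams $A$ indexed by the
chains $[p]$. Then there is a universal localisation $F\colon\calC\to\Exit(M)$ over
$\Gamma$ that inverts exactly $W$. It induces equivalences
$B(\calC(A))\to\Exit(M)(A)$ for all such $A$.
\end{lemma}
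\begin{proof}
Write $\calE=\Exit(M)$. The $\infty$-category $\Fun([p],\calC)^W$ lies over the
groupoid $\Gamma_p$ with fibres $\calC(A)$. Hence
\[N(\calC,W)_p\simeq\hocolim_{A\in\Gamma_p}B(\calC(A))\simeq\calE_p,\]
as simplicial spaces over $\Gamma$. By Proposition~\ref{Segal:Proposition} and
Mazel-Gee's theorem we obtain a localisation $F\colon\calC\to\calE$ over $\Gamma$,
which inverts exactly $W$. Since $N(\calC,W)$ is already a complete Segal space, the
map $N(\calC,W)\to\calE$ induced by $F$ is an equivalence in each degree. Taking
fibres over $\Gamma_p$ gives the last claim.

Given $\calK\to\calE$, let $\calC'=\calK\times_\calE\calC$, and let $W'$ consist of
the morphisms inverted in $\calK$. If $\calK_p$ denotes the space of functors
$[p]\to\calK$, then
\[\Fun([p],\calC')^{W'}\simeq\calK_p\times_{\calE_p}\Fun([p],\calC)^W.\]
For $\infty$-categories over an $\infty$-groupoid, classifying spaces are formed
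fibre by fibre, so they commute with base change along $\calK_p\to\calE_p$. Thus
$N(\calC',W')\to\calK$ is an equivalence, and Mazel-Gee's theorem shows that
$\calC'\to\calK$ is the localisation at $W'$.
\end{proof}

\begin{proof}[Proof of the Localisation Theorem]
By Theorems~A and~B, Lemma~\ref{Rezk:Lemma} applies with $\calC=\Theta_n$ and
$M=[0,1]^n$. Compose with the equivalence $\Exit([0,1]^n)\simeq\Exit(S^n,\infty)$.
\end{proof}

By Theorem~A, Lemma~\ref{Rezk:Lemma} also provides a universal localisation
$\calP\to\Exit(M)$ for every basis $\calP$ of $(M,\partial M)$. For the basis
$\calB(M)$ we can say more.

\begin{lemma}\label{DiscAcyclic:Lemma}
The functor $F\colon\calB(M)\to\Exit(M)$ is acyclic.
\end{lemma}
\begin{proof}
Write $\calB=\calB(M)$ and $\calE=\Exit(M)$. By
Proposition~\ref{Segal:Proposition}, each $\calE(A)$ is an $\infty$-groupoid. A weak
homotopy equivalence whose target is an $\infty$-groupoid has weakly contractible
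fibres. Applying this to $\calB(A_0)\to\calE(A_0)$, for finite sets $A_0$, shows that
the fibres of $F$ are weakly contractible.

Now let $A\colon[1]\to\Gamma$ and $U\in\calB(A_0)$. By Lemma~\ref{Transport:Lemma},
$B(\calB(A)_U)$ is the homotopy fibre of $B(\calB(A))\to B(\calB(A_0))$ over $U$. By
Lemma~\ref{Rezk:Lemma}, $F$ identifies this map with $\calE(A)\to\calE(A_0)$. So
$\calB(A)_U\to\calE(A)_{FU}$ is a weak homotopy equivalence to an $\infty$-groupoid,
and has weakly contractible fibres. As $A$ varies, these are all the fibres of
$U/\calB\to FU/\calE$.
\end{proof}

\begin{proof}[Proof of the Product Theorem]
Let $\calP=\calB(M)\wr\calB(N)$ and $\calC=\Exit(M)\wr\Exit(N)$. The functor
$\calP\to\calC$ is acyclic by Lemmas~\ref{DiscAcyclic:Lemma}
and~\ref{WreathAcyclic:Lemma}, and $\calP$ is a basis for
$(M\times N,\partial(M\times N))$ by Lemma~\ref{WreathBasis:Lemma}. So for diagrams
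$A$ indexed by forests, Lemma~\ref{Acyclic:Lemma} and Theorem~A give natural
equivalences
\[B(\calC(A))\simeq B(\calP(A))\simeq\conf_A(M\times N,\partial(M\times N)).\]
The theorem now follows from Lemma~\ref{Rezk:Lemma}.
\end{proof}

\subsection{Limits over $\Theta_n$}
We end with an application that uses both the non-active morphisms and the stability
under base change. For $\calC$ over $\Gamma$, let $\calC^{\leqslant k}$ be the full
subcategory of those $c$ for which $\gamma(c)$ has at most $k$ elements.

\begin{corollary}
Let $\calP$ be a basis for $(D^n,\partial D^n)$. Let $G$ be a functor from $\calP$
to a complete $\infty$-category that inverts the morphisms inverted by $\gamma$. Then
$G$ factors through $\Exit(D^n)$, and the resulting functor $G'$ on $\Theta_n$
satisfies
\[\lim_{\calP^{\leqslant k}}G\simeq\lim_{\Theta_n^{\leqslant k}}G'
\qquad(0\leqslant k\leqslant\infty).\]
\end{corollary}
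\begin{proof}
Both $\calP\to\Exit(D^n)$ and $\Theta_n\to\Exit(D^n)$ are universal localisations.
So $G$ factors as stated, and both $\calP^{\leqslant k}$ and
$\Theta_n^{\leqslant k}$ localise onto $\Exit(D^n)^{\leqslant k}$. Restriction along
a localisation is fully faithful and preserves constant diagrams, so it does not
change limits.
\end{proof}

For example, the proof of Lemma~\ref{Manifold:Lemma} shows that the unions of smooth
discs and a smooth collar form a basis. If $G$ is an isotopy-invariant presheaf, then
for this basis the limit on the left is the $k$-th stage of its Taylor tower in the
sense of Weiss \cite{Weiss}. The corollary thus gives a model for the tower indexed
by $\Theta_n$, of the kind that is familiar for $n=1$ from cosimplicial models of
spaces of long knots \cite{Sinha}.

\begin{thebibliography}{99}

\bibitem{AFR}
D.~Ayala, J.~Francis and N.~Rozenblyum, \emph{A stratified homotopy hypothesis},
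J. Eur. Math. Soc. \textbf{21} (2019).

\bibitem{AFT}
D.~Ayala, J.~Francis and H.~L.~Tanaka, \emph{Factorization homology of stratified
spaces}, Selecta Math. \textbf{23} (2017).

\bibitem{AH}
D.~Ayala and R.~Hepworth, \emph{Configuration spaces and $\Theta_n$},
Proc. Amer. Math. Soc. \textbf{142} (2014), 2243--2254.

\bibitem{Berger}
C.~Berger, \emph{Iterated wreath product of the simplex category and iterated loop
spaces}, Adv. Math. \textbf{213} (2007).

\bibitem{BWEmb}
P.~Boavida de Brito and M.~Weiss, \emph{Spaces of smooth embeddings and
configuration categories}, J. Topol. \textbf{11} (2018).

\bibitem{BWProduct}
P.~Boavida de Brito and M.~Weiss, \emph{The configuration category of a product},
Proc. Amer. Math. Soc. \textbf{146} (2018); arXiv:1701.06987.

\bibitem{Brown}
M.~Brown, \emph{Locally flat imbeddings of topological manifolds},
Ann. of Math. \textbf{75} (1962).

\bibitem{CS}
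V.~Carmona and A.~\v{S}vraka, \emph{Additivity of constructible factorization
algebras over manifolds with corners}, arXiv:2510.26504.

\bibitem{Cepek}
A.~Cepek, \emph{Higher-categorical combinatorics of configuration spaces of
Euclidean space}, arXiv:1910.11980.

\bibitem{Cisinski}
D.-C.~Cisinski, \emph{Higher categories and homotopical algebra},
Cambridge University Press, 2019.

\bibitem{CJY}
R.~L.~Cohen, J.~D.~S.~Jones and J.~Yan, \emph{The loop homology algebra of spheres
and projective spaces}, in Progr. Math. \textbf{215}, Birkh\"auser, 2004.

\bibitem{Joyal}
A.~Joyal, \emph{Disks, duality and $\Theta$-categories}, preprint, 1997.

\bibitem{KSW}
E.~Karlsson, C.~I.~Scheimbauer and T.~Walde, \emph{Assembly of constructible
factorization algebras}, arXiv:2403.19472.

\bibitem{HTT}
J.~Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.

\bibitem{HA}
J.~Lurie, \emph{Higher algebra}, 2017.

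\bibitem{MG}
A.~Mazel-Gee, \emph{The universality of the Rezk nerve},
Algebr. Geom. Topol. \textbf{19} (2019).

\bibitem{Quillen}
D.~Quillen, \emph{Higher algebraic $K$-theory I}, in Lecture Notes in Math.
\textbf{341}, Springer, 1973.

\bibitem{RezkCSS}
C.~Rezk, \emph{A model for the homotopy theory of homotopy theory},
Trans. Amer. Math. Soc. \textbf{353} (2001).

\bibitem{RezkCartesian}
C.~Rezk, \emph{A Cartesian presentation of weak $n$-categories},
Geom. Topol. \textbf{14} (2010).

\bibitem{Sinha}
D.~Sinha, \emph{The topology of spaces of knots: cosimplicial models},
Amer. J. Math. \textbf{131} (2009).

\bibitem{Weiss}
M.~Weiss, \emph{Embeddings from the point of view of immersion theory, Part I},
Geom. Topol. \textbf{3} (1999).

\end{thebibliography}
\end{document}
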